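\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\el}{\mathfrak{el}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
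\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\trace}{trace}

\begin{document}

\title{The Magic Square and copies of $\fsl_2$: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exceptional Lie algebras in Freudenthal's Magic Square can be assembled from copies of $\fsl_2$ and of its natural module. Here all the finite dimensional simple Lie algebras and superalgebras that can be assembled in this way, with arbitrary multiplicities, are determined over an algebraically closed field. This is done in every characteristic $\ne2$ if at least two copies of $\fsl_2$ are used, and in every characteristic $\ne2,3$ for any number of copies. As an application, the simple orthogonal triple systems are classified in every odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Few models of the exceptional Lie algebras use smaller ingredients than those found by Elduque in \cite{MSII}. Let $V$ be a two dimensional symplectic space. For $\emptyset\ne\sigma\subseteq\{1,\dots,n\}$, let $V(\sigma)=\bigotimes_{i\in\sigma}V_i$, where $V_i$ is the natural module for the $i$th summand of $\fsp(V)^n$. Starting from the construction $\fg(S,S')$ of the Magic Square by symmetric composition algebras, he described $F_4$, $E_6$, $E_7$, $E_8$, and their subalgebras $C_3$, $A_5$, $D_6$, in the form
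\begin{equation}\label{eq:model}
\fg=\fsp(V)^n\oplus M_\emptyset\oplus\Bigl(\bigoplus_{\sigma\ne\emptyset}V(\sigma)\otimes M_\sigma\Bigr),
\end{equation}
where $\fsp(V)^n$ is a subalgebra and the $M_\sigma$ are trivial modules of dimension at most two.

Related models of $E_7$ and $E_8$ appear in \cite{Manivel,CE20}. In characteristic $3$, Cunha and Elduque \cite{CE07} enlarged the Magic Square by means of two composition superalgebras, of dimensions $3$ and $6$, and obtained models of the same kind for Lie superalgebras. All these are existence results. The aim here is to find every simple algebra or superalgebra of the form \eqref{eq:model}, with no restriction on the superspaces $M_\sigma$ or on the bracket.

\emph{The ground field $F$ will be algebraically closed of characteristic $p\ne2$, possibly $p=0$, and all spaces will be finite dimensional. Lie algebras count as Lie superalgebras.}

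A subalgebra $\fs\cong\fsp(V)$ of $\fg_{\bar0}$ will be called a \emph{minimal copy} if $\fg$ is the direct sum of $\fs$, of copies of $V$ and of trivial modules. Thus \eqref{eq:model} says that $\fg$ contains $n$ commuting minimal copies. The derived superalgebra of the entry $\fg(S,S')$ of the enlarged square will be denoted by $\fg(\dim S,\dim S')$. The symbols $F_4,\dots,E_8$ stand for the simple algebras, so $\dim E_6=77$ if $p=3$.

\begin{theorem}\label{th:two}
A simple Lie superalgebra has a decomposition \eqref{eq:model} with $n\ge2$ if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] $\psl(a|b)$ with $a\ge4$ or $a,b\ge2$; $\osp(a|2b)$ with $a\ge5$ or $b\ge2$; $D(2,1;\alpha)$ with $\alpha\ne0,-1$;
\item[(ii)] $F_4$, $E_6$, $E_7$, $E_8$;
\item[(iii)] if $p\ne3$: $G(3)$, $F(4)$;
\item[(iv)] if $p=5$: $\el(5;5)$;
\item[(v)] if $p=3$: Kostrikin's algebras $L(\alpha)$ with $\alpha\ne0$, Brown's $29$ dimensional algebra $\Br$, $\el(5;3)$, $\fg(a,6)$ for $a=1,2,3,4,6,8$, and $\fg(a,3)$ for $a=3,4,8$.
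\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:one}
If $p\ne3$, a simple Lie superalgebra has a decomposition \eqref{eq:model} with $n\ge1$ if and only if it appears in Theorem \ref{th:two} or is one of $\fsl_2$, $\fsl_3$, $G_2$, $\fsl(3|1)$, $\osp(1|2)$, $\osp(2|2)$, $\osp(3|2)$.
\end{theorem}

For $n=1$, the space $T=M_{\{1\}}$ is a triple system. If $T$ is even, it is a symplectic (or Freudenthal) triple system, and the simple ones are known \cite{Meyberg,Brown,Eld06}. If $T$ is odd, it is an orthogonal triple system. The simple ones were classified in characteristic $0$ in \cite{EKO,Eld06}, and the problem in prime characteristic was left open in \cite{Eld06}. The next result shows that the examples in \cite{Eld06,Eld09} are all there are.

\begin{theorem}\label{th:OTS}
Let $T$ be a simple orthogonal triple system with $\dim T\ge2$, and let $p\ne2$. Then the Lie superalgebra of $T$ is one of $\osp(a|2)$, $\osp(4|2a)$, $\psl(2|a)$, $D(2,1;\alpha)$; or $p\ne3$ and it is $G(3)$ or $F(4)$; or $p=3$ and it is $\fg(2,3)$, $\fg(4,3)$, $\el(5;3)$ or $\fg(8,3)$, with $\dim T=7,13,16$ or $25$ respectively.
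\end{theorem}

For Lie algebras, the lists can be derived from the classification of the symplectic triple systems, and for $p=0$ from Kac's classification (see \cite{KW}). The new case is that of superalgebras in prime characteristic, where the simple objects have not been classified. The classification in \cite{BGL}, whose names $\el(5;p)$ are used here, assumes the existence of a Cartan matrix. The closest earlier result is in \cite{Eld07}, which determines the Lie algebras and superalgebras that are the sum of an orthogonal Lie algebra and one spin module. Its idea of testing the Jacobi identity on a highest and a lowest spinor is used in Section 4. The Clifford modules below are familiar from $J$-ternary algebras (see \cite{Allison,BCCE}).

One case is not settled here: $p=3$, $n=1$, and $T$ neither even nor odd. The superalgebra $\mathfrak{br}(2;3)$ occurs there \cite{Eld09}.

Section 2 shows that two commuting minimal copies produce a Clifford module which determines $\fg$. Section 3 identifies this module as a truncated Fock module. In Section 4 the Jacobi identity is reduced to a few linear equations, and Theorem \ref{th:two} is proved. Sections 5 and 6 deal with a single minimal copy, by showing that a second one almost always exists.

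\section{Minimal copies of $\fsl_2$}

From now on $\fg$ is simple. In Sections 2--4 and 6, formulas are written for even elements and extended by the rule of signs, that is, they are read in the Grassmann envelope. Subspaces are graded and superdimensions are written $a|b$. Fix a basis $\{v,w\}$ of $V$ with $\la v|w\ra=1$, and put $\gamma_{u,u'}=\la u|.\ra u'+\la u'|.\ra u$. The element $h=-\gamma_{v,w}$ of a standard basis $\{e,h,f\}$ satisfies $hv=v$ and $hw=-w$.

The modules $F$, $V$ and $\fsp(V)$ are irreducible and pairwise nonisomorphic, and $V\otimes V\cong F\oplus\fsp(V)$. Hence invariance determines the shape of the brackets in \eqref{eq:model}. Also, a module is a sum of copies of $V$ and $F$ if and only if $e^2=f^2=0$ on it, since then $efe=e$ and $fef=f$.

\subsection{One copy}
Let $\fg=\fs\oplus(V\otimes T)\oplus\fd$, where $\fs$ is minimal and $\fd$ is its centralizer. As in \cite[Section 4]{MSII},
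\begin{gather}
[u\otimes x,u'\otimes y]=(x|y)\gamma_{u,u'}+\la u|u'\ra d_{x,y},\notag\\
d_{x,y}z-d_{x,z}y=(x|z)y-(x|y)z+2(y|z)x,\label{eq:STS}
\end{gather}
with $(.|.)$ skew and $d_{x,y}\in\fd$ symmetric. By simplicity, $\fd=d_{T,T}$ and $\fd$ acts faithfully on $T$, so the triple system $T$ determines $\fg$.

By \eqref{eq:STS}, $(d_{x,y}z-(x|z)y-(y|z)x\,|\,t)$ is symmetric in its four arguments. Hence $(d_{x,y}z|t)=(d_{z,t}x|y)$, and there is a supersymmetric form $\kappa$ on $\fg$, with the three summands orthogonal, such that
\begin{gather*}
\kappa(s,s')=-\tfrac12\trace(ss'),\qquad \kappa(d,d_{x,y})=(dx|y),\\
\kappa(u\otimes x,u'\otimes y)=\la u|u'\ra(x|y).
\end{gather*}
It is invariant, because $-\frac12\trace(s\gamma_{u,u'})=\la su|u'\ra$. By simplicity it is nondegenerate.

\subsection{Two copies}
Let $\fs_1,\fs_2$ be commuting minimal copies. Omitting tensor signs, write $\fg=\fh\oplus P$ with
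\[
\fh=\fs_1\oplus\fs_2\oplus V_1V_2A\oplus\fc,\qquad P=V_1B_1\oplus V_2B_2,
\]
where $\fc$ is the centralizer of $\fs_1\oplus\fs_2$. This is a $\mathbb Z_2$-grading. We have $A\ne0$, since otherwise $\fs_2$ would centralize the ideal generated by $\fs_1$.

The form $\kappa$ restricts to $-\frac1{2c_i}\trace$ on $\fs_i$, with $c_i\ne0$. It induces a nondegenerate symmetric form $(.,.)$ on $A$, and a nondegenerate skew form $(.|.)$ on $B=B_1\perp B_2$. The brackets are
\begin{align*}
[u_1u_2a,u_1'u_2'a']&=(a,a')\bigl(c_1\la u_2|u_2'\ra\gamma_{u_1,u_1'}+c_2\la u_1|u_1'\ra\gamma_{u_2,u_2'}\bigr)\\
&\qquad+\la u_1|u_1'\ra\la u_2|u_2'\ra D_{a,a'},\\
[u_1u_2a,u_1'b]&=\la u_1|u_1'\ra u_2(ab),\qquad [u_1b,u_2z]=u_1u_2(b\cdot z),\\
[u_1b,u_1'b']&=c_1(b|b')\gamma_{u_1,u_1'}+\la u_1|u_1'\ra d_{b,b'},
\end{align*}
for $a,a'\in A$, $b,b'\in B_1$, $z\in B_2$, and similarly with the indices exchanged. So $A$ acts on $B$, interchanging $B_1$ and $B_2$. Invariance of $\kappa$ gives, for $c\in\fc$,
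\begin{equation}\label{eq:dual}
\begin{gathered}
\kappa(c,D_{a,a'})=(ca,a'),\qquad \kappa(c,d_{b,b'})=(cb|b'),\\
(a,b\cdot z)=(ab|z)=(b|az).
\end{gathered}
\end{equation}

\begin{lemma}\label{le:jac}
The following identities hold.
\begin{enumerate}
\item[(a)] $(c_1-c_2)\bigl((a,a')a''+(a',a'')a+(a'',a)a'\bigr)=0$.
\item[(b)] $D_{a,a'}a''=(c_1+c_2)\bigl((a,a'')a'-(a',a'')a\bigr)$.
\item[(c)] On $B_i$, $aa'+a'a=2c_i(a,a')$ and $D_{a,a'}=c_i(a,a')-aa'$.
\item[(d)] $d_{b,b'}z=(b\cdot z)b'+(b'\cdot z)b$ for $b,b'\in B_1$ and $z\in B_2$, and symmetrically.
\end{enumerate}
\end{lemma}
\begin{proof}
The Jacobi identity for $v_1v_2a$, $w_1w_2a'$, $v_1w_2a''$ reads
\[
D_{a,a'}a''=(c_1-c_2)(a,a')a''+2c_1(a,a'')a'-2c_2(a',a'')a.
\]
Since $D_{a,a'}=-D_{a',a}$, its symmetric and skew parts in $a,a'$ are (a) and (b). The triple $v_1v_2a$, $w_1w_2a'$, $v_1b$ gives the second formula in (c), whose symmetric part is the first. The triple $v_1b$, $w_1b'$, $v_2z$ gives (d).
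\end{proof}

Call \emph{data} of the pair the ratio $(c_1:c_2)$, the spaces $A,B_1,B_2$ with their forms, and the action of $A$ on $B$.

\begin{corollary}\label{co:rigid}
The data determine $\fg$ up to isomorphism.
\end{corollary}
\begin{proof}
By simplicity, $\fc$ acts faithfully on $A\oplus B$ and is spanned by the $D_{a,a'}$ and the $d_{b,b'}$. The action of $D_{a,a'}$ is given by (b) and (c). For $b,b'\in B_1$, the element $d_{b,b'}$ is known on $B_2$ by (d). It is known on $A$ because $(d_{b,b'}a,a')=(D_{a,a'}b|b')$. Hence it is known on $B_1=AB_2$. The same applies to $b,b'\in B_2$.
\end{proof}

\begin{lemma}\label{le:cyc}
Let $\beta$ be a nondegenerate even form on $M\ne0$ such that $\beta(m,m')m''+\beta(m',m'')m+\beta(m'',m)m'=0$. If $\beta$ is supersymmetric, then $\dim M=0|2$, or $p=3$ and $\dim M=1|0$. If $\beta$ is superskew, the parities are reversed.
\end{lemma}
\begin{proof}
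Let $\beta$ be supersymmetric. Taking $m''$ orthogonal to $m$ and $m'$ shows that $M$ is spanned by an even nonisotropic vector or by an odd hyperbolic pair. In the first case, $m=m'=m''$ gives $p=3$.
\end{proof}

By a \emph{submodule} of $B$ we mean a subspace $B'=B_1'\oplus B_2'$ stable under $A$ and $\fc$. These correspond to the $\fh$-submodules $P'$ of $P$. Let $\Omega=\sum_ka_k\otimes a^k$, for dual bases of $A$.

\begin{lemma}\label{le:sub}
If $B'$ is a proper nonzero submodule, then $B'=B'^\perp$, and $B'$ and $B/B'$ are irreducible and dual to each other. Moreover, for $b,b'\in B_i'$,
\begin{equation}\label{eq:pure}
\Omega(b\otimes b'+b'\otimes b)=0.
\end{equation}
For homogeneous $b\in B_i'$, with annihilator $\Ann(b)$ in $A$,
\begin{equation}\label{eq:ann}
\Ann(b)^\perp B_i'\subseteq Ab.
\end{equation}
\end{lemma}
\begin{proof}
Invariance of $\kappa$ gives $[P',P'^\perp]=0$, so the ideal $[P',P']$ of $\fh$ annihilates $P'^\perp\ne0$. If $(B_i'|B_i')\ne0$, this ideal contains $\fs_i$, hence $V_1V_2A$, and hence $\fs_1\oplus\fs_2$. This is impossible, so every proper submodule is totally isotropic. Applied to $B'$ and $B'^\perp$, this gives the first assertion.

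Now $[P',P']=0$, so $d_{b,b'}=0$, and \eqref{eq:pure} follows from Lemma \ref{le:jac}(d) and \eqref{eq:dual}. Reducing the second tensor factor modulo $Ab$ gives $\sum_k\pm a_kb\otimes\overline{a^kb'}=0$. If the basis $\{a_k\}$ contains a basis of $\Ann(b)$, this is \eqref{eq:ann}.
\end{proof}

If $c_1+c_2\ne0$, Lemma \ref{le:jac}(b) shows that $\fc=D_{A,A}\oplus\fk$, where $D_{A,A}\cong\osp(A)$ and $\fk$ is the annihilator of $A$. The actions of $\fk$ and $A$ on $B$ commute.

\section{Fock modules}

Assume in this section that $B\ne0$. By Lemmas \ref{le:jac}(a) and \ref{le:cyc}, either $c_1=c_2$ or $\dim A$ is $0|2$ or $1|0$. If $\dim A=1|0$, computing $a^3$ in two ways gives $c_1=c_2$ again.

Write $A=A^-\oplus A^0\oplus A^+$, where $A^\pm$ are dual isotropic subspaces of dimension $r|k$, and $A^0$ is their orthogonal complement, of dimension $\epsilon|0$ with $\epsilon\in\{0,1\}$. Let $K=\{b\in B:A^-b=0\}$ be the \emph{vacuum space}, and put $K_i=K\cap B_i$.

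\begin{proposition}\label{pr:fock}
For a suitable choice of $A^\pm$, and up to exchanging the indices, one of the following holds.
\begin{enumerate}
\item[(I)] $\dim A=0|2$, $c_1+c_2=0$, and $\fg\cong\psl(a|b)$ with $a,b\ge2$.
\item[(II)] $\dim A=0|2$, $c_1+c_2\ne0$, $K=K_1$ and $B\cong\cF\otimes K$. Here $\cF=F[t']/(t'^{\,\ell})$, $A^+=Ft'$, $\ell=2q+1\ge3$ and $(q+1)c_1+qc_2=0$.
\item[(III)] $\dim A\ne0|2$, $c_1=c_2$ and $B\cong\cF\otimes K$. Here $\cF$ is the exterior superalgebra of $A^+$ modulo the $p$th powers of the odd elements of $A^+$, and $k=0$ if $p=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We start with an observation for irreducible $B$. If an even $c\in D_{A,A}$ is nilpotent on $A$, then $\ad c$ is nilpotent on $\fh$, because $D_{A,A}$ is an ideal of $\fc$. So the generalized eigenspaces of $c$ in $B$ are submodules. As $c$ is skew, it is nilpotent on $B$. In particular every odd $t\in A$ is nilpotent on $B$, since $D_{t,t}=-t^2$.

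\smallskip
\emph{Case 1: $\dim A=0|2$ and $B$ is irreducible.} Take a basis with $(t,t')=1$, and let $A^-=Ft$. On $B_i$ we have $tt'-t't=2c_i$ and $D_{t,t'}=-\frac12(tt'+t't)$. We may assume $K_1\ne0$. Since $D_{t,t'}$ acts as $-c_1$ on $K_1$, the observation shows that $c_1+c_2\ne0$.

For $b\in K_1$ we have $tt'^jb=\lambda_jt'^{j-1}b$, where $\lambda_j=2(c_1+c_2+c_1+\cdots)$ has $j$ terms. As $t'$ is nilpotent, there is a least $\ell\geq1$ with $\lambda_\ell=0$, and $\ell>1$. The submodule $\sum_jt'^jK_1$ is $B$. The submodule $\sum_{j\ge\ell}t'^jK_1$ lies in $t'B\ne B$, so it is $0$. Thus $B\cong\cF\otimes K_1$. Finally, $K_1$ is orthogonal to $tB=\sum_{j<\ell-1}t'^jK_1$, so it pairs with $t'^{\ell-1}K_1$. Hence this space lies in $B_1$, $\ell$ is odd, and (II) holds.

\smallskip
\emph{Case 2: $\dim A=0|2$ and $B$ has a proper nonzero submodule $B'$.} Here $\Omega=\pm(t\otimes t'-t'\otimes t)$ for any basis as above. By \eqref{eq:pure}, if $b\in B_i'$ is even, then $tb$ and $t'b$ are linearly dependent.

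We claim that \emph{if $t$ kills a nonzero homogeneous $b\in B_1'$ but $tB_1'\ne0$, then $\dim B'=3$}. Indeed, $tB_1'=Ft'b$ by \eqref{eq:ann}. This holds for every such $b$, and $t'$ is injective on $\ker t$. So $B_1'=Fb\oplus Fb'$, where $tb'=t'b$ and $b'$ has the parity of $b$. If both were odd, \eqref{eq:pure} would give $2\,t'b\otimes t'b=0$. So $b'$ is even, $t'b'\in Ftb'$, and $B_2'=AB_1'=Ft'b$. The claim follows, and it also holds with the indices exchanged.

Suppose that $\dim B'=3$, say $\dim B_1'=2$ and $\dim B_2'=1$. The trace of $tt'-t't$ gives $2c_1+c_2=0$, so $c_1+c_2\ne0$. The perfect algebra $D_{A,A}\cong\fsl_2$ acts on the two dimensional space $B_2$ by triangular matrices, hence trivially. Thus $aa'=c_2(a,a')$ on $B_2$, and $B_1=tB_2\oplus t'B_2$. This is (II), with $K=tB_2$ and $\ell=3$.

Suppose that $\dim B'\ne3$. Since $A$ is odd, $B'$ contains nonzero even vectors, say in $B_1'$. By the claim, the basis can be chosen with $tB_1'=0$. Then $tt'=2c_1$ on $B_1'$, and $t':B_1'\to B_2'$ is bijective. On $B_2'$ we get $tt'=0$ and $t't=2c_1$, so $c_2=-c_1$.

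If $b\in B_1'$ is homogeneous and $t'^2b=sb$, then $t'-\frac s{2c_1}t$ kills $t'b$. Replacing $t'$ by this element, the claim gives $t'B_2'=0$. Now $tt'+t't$ commutes with $A$ and is skew. It acts as $2c_1$ on $B'$, hence as $-2c_1$ on $B/B'$. Its two eigenspaces are isotropic and dual $A$-modules. So the data depend only on the superdimension of $B_1'$. All superdimensions occur in the algebras $\psl(V_1\oplus V_2\oplus M)$ with $V_2$ odd, where $B_1=M\oplus M^*$. Corollary \ref{co:rigid} gives (I).

\smallskip
\emph{Case 3: $c_1=c_2$ and $\dim A\ne0|2$.} If $k=0$, (III) is the usual description of Clifford modules. Let $k>0$. Taking traces in $tt'-t't=2c_1$ shows that $p>0$. It suffices to prove that $s^p=0$ on $B$ for every odd $s\in A$, because the Clifford--Weyl algebra of $A^-\oplus A^+$ modulo these powers is $\End(\cF)$.

The map $s\mapsto s^p$ is $p$-semilinear. The operator $s^p$ commutes up to sign with the homogeneous elements of $A$ and of $\fc$, so its kernel and image are submodules. If $B$ is irreducible, $s^p$ is nilpotent and hence zero.

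Otherwise, let $B'$ be a proper nonzero submodule. On $B'$, each $s^p$ is zero or invertible, and the products $s^ps_0^p$ are scalars by Schur's Lemma. So $s^pB'=0$ for all $s$ in some hyperplane of $A_{\bar1}$. Choose $A^-_{\bar1}$ inside this hyperplane. Then $K'=K\cap B'$ contains a homogeneous $b\ne0$, say in $B_1$. As $\Ann(b)=A^-$, \eqref{eq:ann} gives $A^-B_1'\subseteq Ab$. Take odd $t\in A^-$ and $t'\in A^+$ with $(t,t')=1$. Then
\begin{align*}
2c_1b'&=tt'b'\in Ab\cap K=A^0b&&\text{for }b'\in K'\cap B_2,\\
8c_1^2b'&=t^2t'^2b'\in tAb=Fb&&\text{for }b'\in K'\cap B_1.
\end{align*}
So all of $K'$ has the parity of $b$. The odd operators $s^p$ preserve $K'$, so they kill $K'$, and hence $B'$. Thus $B'\cong\cF\otimes K'$, and by duality $s^pB\subseteq B'$.

The vacuum space of $B/B'\cong B'^*$ is dual to $B'/A^-B'\cong\omega K'$, where $\omega$ is the top monomial of $\cF$. This monomial is even, because $p-1$ is. So this vacuum space also has the parity of $b$. As $s^p$ maps it into $K'$, it maps it to $0$. Since $B/B'$ is irreducible, $s^p=0$.
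\end{proof}

\section{Exceptional Lie algebras and superalgebras}

\subsection{The Jacobi identity}
Assume that (II) or (III) holds, and put
\[
N=\ell+1\ \text{ in case (II)},\qquad N=2+r+k(p-1)\ \text{ in case (III)}.
\]
Then $B=\bigoplus_{i=0}^{N-2}B^i$ with $B^i=(A^+)^iK$, and $B^i=A^-B^{i+1}$ for $i<N-2$. Since $A$ acts by selfadjoint operators, $B^i\perp B^j$ unless $i+j=N-2$.

We may assume that $M=K_1$ is nonzero. Let $\omega$ be the top monomial of $\cF$, multiplied by a nonzero element of $A^0$ if $\epsilon=1$ and $N$ is odd. Let $M'=K_2$ if $\epsilon=0$ and $N$ is odd, and $M'=M$ otherwise. Then $B^{N-2}\cap B_1=\omega M'$, and
\[
\beta(m,m')=-c_1(m|\omega m')
\]
is a nondegenerate pairing of $M$ with $M'$.

If $\epsilon=1$, then $K=M\oplus A^0M$. If $\epsilon=0$ and $N$ is even, the submodule $\cF M$ is nondegenerate, so $K=M$ by Lemma \ref{le:sub}. In both cases $\omega$ is, up to sign, a product of $\lfloor(N-1)/2\rfloor$ commuting even skew operators $D_{a,a'}$. Hence $\beta$ is supersymmetric for $N\equiv0,3\pmod4$, and superskew otherwise. Therefore, in all cases,
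\begin{equation}\label{eq:unique}
\text{$\fg$ is determined by $\dim A$, $N$ and $\dim M$.}
\end{equation}

Give degree $1$ to $v_1$ and $A^+$, degree $-1$ to $w_1$ and $A^-$, degree $0$ to $V_2$, $A^0$ and $\fk$, and degree $i+1-N/2$ to $B^i$. The action of $\fh$ and the form $\kappa$ are homogeneous, so this is a grading of $\fg$. We have $\fh=\bigoplus_{i=-2}^2\fh_i$, with $\fh_{\pm1}=0$ exactly when $\epsilon=0$. Also $P=\bigoplus_{j=0}^NP_j$, where $P_j$ has degree $j-N/2$. Note that $P_0=w_1M$ and $P_N=v_1\omega M'$.

Let $\fo=\fs_1\oplus\fs_2\oplus V_1V_2A\oplus D_{A,A}$, so that $\fh=\fo\oplus\fk$. The $\fo$-submodule generated by $P_0$ is $\Delta\otimes M$. Here $\Delta=\bigoplus_j\Delta_j$ is spanned by the $u_1g$ and $u_2g'$, where $g$ and $g'$ are monomials in $A^+\oplus A^0$ with an even and an odd number of factors respectively. For $0\le j\le N$, the space $\Delta_j$ is nonzero unless $\epsilon=0$ and $j$ is odd. Inspection of these monomials gives
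\[
\Delta_0=Fw_1,\qquad \Delta_i=\fo_i\Delta_0\quad(i=1,2),
\]
and, if $M'=M$,
\[
\Delta_N=Fv_1\omega,\qquad \Delta_{N-i}=\fo_{-i}\Delta_N\quad(i=1,2).
\]

For $i>0$, put $[i]=i$ if $\fh_i\ne0$, and $[i]=0$ otherwise. For $m,m''\in M$ and $m'\in M'$, put
\[
X=\beta(m,m')m'',\qquad Y=\beta(m'',m')m,\qquad Z=\beta(m,m'')m'.
\]
The term $Z$ has a nonzero coefficient below only when $M'=M$.

\begin{proposition}\label{pr:master}
The element $R_j=jX+[j]Y-[N-j]Z$ is the same for all $0<j<N$ with $\Delta_j\ne0$.
\end{proposition}
\begin{proof}
Let $x=w_1m$ and $y=v_1\omega m'$. Then $[x,y]=\beta(m,m')h_1-d_{m,\omega m'}$, and this element has degree $0$. For $a\in A^-$ and $a'\in A^+$, Lemma \ref{le:jac}(c) gives $D_{a,a'}m=-c_1(a,a')m$. By \eqref{eq:dual}, $-d_{m,\omega m'}$ acts on $A^\pm$ as $\pm\beta(m,m')$. So $[x,y]$ acts on $\fo_i$ as $i\beta(m,m')$. Hence it acts on $\Delta_j\otimes M$ as $j\beta(m,m')+1\otimes\rho$, where $\rho$ is its action on $P_0\cong M$.

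Take $0\ne g\in\Delta_j$ and $z=g\otimes m''$, and consider
\[
[[x,y],z]=[[z,y],x]+[[x,z],y].
\]
The left side is $g\otimes(jX+\rho m'')$.

If $\fh_j=0$, then $[z,y]=0$. Otherwise $z=[\xi,w_1m'']$ with $\xi\in\fo_j$, and $[\xi,y]=0$. Then
\[
[z,y]=[\xi,[w_1m'',y]]=-j\beta(m'',m')\xi.
\]
In both cases $[[z,y],x]=-[j]\,g\otimes Y$.

Likewise, put $i=N-j$. If $\fh_{-i}=0$, then $[x,z]=0$. Otherwise $z=[\xi,v_1\omega m'']$ with $\xi\in\fo_{-i}$, and $[\xi,x]=0$. Then $[x,z]=i\beta(m,m'')\xi$. In both cases $[[x,z],y]=[N-j]\,g\otimes Z$. Therefore $R_j=-\rho m''$.
\end{proof}

\subsection{The solutions}
Since $\beta$ is nondegenerate, $X$ is not identically zero. The identity $X=Y$ means that $\dim M=1|0$, and $X=-Y$ means that $\dim M=0|1$.

Let $\epsilon=0$, so that $N\ge3$ and $j$ is even. For $N\ge5$ we have $R_2=2X+2Y$.
\begin{itemize}
\item If $N=7$ or $N\ge9$, then $R_4=4X$ and $R_6=6X$, a contradiction.
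\item If $N=5$ or $8$, then $R_4=4X$, so $X=Y$.
\item If $N=6$, then $R_4=4X-2Z$, so $X-Y-Z=0$. As $\beta$ is superskew, this is the identity of Lemma \ref{le:cyc}.
\end{itemize}

Let $\epsilon=1$, so that $N\ge2$.
\begin{itemize}
\item If $N=3$, then $R_1=X+Y-2Z$ and $R_2=2X+2Y-Z$. So $X+Y+Z=0$, and Lemma \ref{le:cyc} applies.
\item If $N=4$, then $R_1=X+Y$, $R_2=2X+2Y-2Z$ and $R_3=3X-Z$. So $X+Y=2Z$ and $Y+Z=2X$. For $p\ne3$ this gives $X=Y$, and for $p=3$ Lemma \ref{le:cyc} applies.
\item If $N\ge5$, then $R_1=X+Y$ and $R_2=2X+2Y$. So $X=-Y$ and every $R_j$ is $0$. For $N=5$, the equations $3X=2Z$ and $4X=Z$ force $p=5$. For $N=6$, $R_3=3X$ forces $p=3$. For $N\ge7$, $R_3=3X$ and $R_4=4X$ cannot both vanish.
\end{itemize}

In case (II), the values $N=6$ and $N=8$ require $3c_1+2c_2=0$ and $4c_1+3c_2=0$ respectively, so $p\ne3$. In case (III), $\dim A=(2r+\epsilon)|2k$ is obtained by solving $r+k(p-1)=N-2$.

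The outcome is that either $(\epsilon,N)$ is $(1,2)$, $(0,3)$ or $(0,4)$, or $(\epsilon,N,\dim M,\dim A)$ appears in Table \ref{ta:all}. An entry of the table occurs only in the characteristics that Theorem \ref{th:two} assigns to the algebra named in it. It remains to justify these names.

\begin{table}[h!]
\[
\begin{array}{c|c|c|llll}
\epsilon&N&\dim M&\multicolumn{4}{c}{\dim A:\ \fg}\\ \hline
0&5&1|0&6|0:E_6&2|2:\fg(2,6)\\
0&6&2|0&8|0:E_7&0|2:F(4)&4|2:\fg(4,6)&0|4:\el(5;3)\\
0&6&0|1&8|0:\fg(4,6)&4|2:\el(5;3)&0|4:\fg(4,3)\\
0&8&1|0&12|0:E_8&0|2:G(3)&4|2:\el(5;5)\\
&&&8|2:\fg(8,6)&4|4:\fg(6,6)&0|6:\fg(8,3)\\ \hline
1&3&1|0&3|0:\Br\\
1&3&0|2&3|0:F(4)&3|0:\fg(3,3)\\
1&4&1|0&5|0:F_4&1|2:\fg(1,6)\\
1&4&0|2&5|0:\el(5;3)&1|2:\fg(4,3)\\
1&5&0|1&7|0:\el(5;5)\\
1&6&0|1&9|0:\fg(6,6)&5|2:\fg(8,3)&1|4:\fg(3,6)
\end{array}
\]
\caption{The exceptional data}\label{ta:all}
\end{table}

\subsection{Proof of Theorem \ref{th:two}}
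By Corollary \ref{co:rigid}, it suffices to realize each possible set of data in an algebra of the list. Doing so will also exhibit a pair in every algebra of the list.

Let $B=0$. If $c_1=c_2$, the data are those of $\osp(V_1V_2\perp A)$. If $\dim A=0|2$, they are those of $D(2,1;c_2/c_1)$, or of $\psl(2|2)$ when $c_1+c_2=0$. By Lemma \ref{le:cyc}, the only other possibility is $p=3$ and $\dim A=1|0$. This gives $L(-c_2/c_1)$, as described in \cite[Section 2]{Eld06}.

Let $B\ne0$. Case (I) is done. For $(\epsilon,N)=(1,2)$, take the orthosymplectic algebra of a superskew form on $V_1\perp V_2\perp M$. For $(0,3)$, take $\psl(V_1\oplus V_2\oplus M)$. For $(0,4)$, take $\osp(V_1V_3\perp V_2V_4\perp M)$ if $\dim A=4|0$, and $\osp(V_1V_3\perp V_2\perp M)$, with $V_2$ odd, if $\dim A=0|2$. In each of these the superspace $M$ is arbitrary, subject to carrying the required form.

For Table \ref{ta:all}, use \eqref{eq:unique}. Possibilities with the same $p$ and $\dim A$ are distinguished by the dimensions of the $B_i$. So only dimensions have to be read off the known models.

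Recall that $\fg(S,S')=\mathfrak{tri}(S)\oplus\mathfrak{tri}(S')\oplus\bigoplus_{i=0}^2\iota_i(S)\otimes\iota_i(S')$. By \cite{MSII,CE07}, the split algebra $S$ of dimension $8$ has $\mathfrak{tri}(S)=\fsp(V)^4\oplus V_1V_2V_3V_4$, and its three modules $\iota_i(S)$ are
\[
V_1V_2\oplus V_3V_4,\qquad V_2V_3\oplus V_1V_4,\qquad V_1V_3\oplus V_2V_4.
\]
For $\dim S=4$, the summands involving the index $4$ are deleted. For $\dim S=4|2$, the fourth copy of $\fsp(V)$ and the factor $V_4$ are deleted, and the summands that contained $V_4$ become odd. For $\dim S=1|2$, we have $\mathfrak{tri}(S)=\fsp(V)\oplus V$ and $\iota_i(S)=F\oplus V$, with $V$ odd.

The following pairs cover the table; $\dim B$ denotes the total dimension.
\begin{enumerate}
\item If $\dim S$ is $4$, $4|2$ or $8$, the pair $V_1,V_2$ has $\dim A=\dim S+\dim S'-(4|0)$, and $\dim B$ is the product of the total dimensions of $S$ and $S'$. This gives $F_4$, $E_6$, $E_7$, $E_8$, and one entry for each of $\fg(4,3)$, $\fg(8,3)$ and the six algebras $\fg(a,6)$.
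\item In $\fg(4,3)$ and $\fg(8,3)$, take $V_1$ and the copy of $V$ in $S'$. Then $\dim A=0|4$ with $\dim B=9$, and $\dim A=0|6$, respectively.
\item The following algebras are sums of $\fso_d$, spin modules and a centralizer \cite{CE07,Eld07,Eld09}:
\begin{align*}
\Br&=\fso_7\oplus(8),&\fg(3,3)&=\fso_7\oplus2(8),\\
F(4)&=\fso_7\oplus\fsl_2\oplus(8\otimes2),&\el(5;3)&=\fso_9\oplus\fsl_2\oplus(16\otimes2),\\
\el(5;5)&=\fso_{11}\oplus(32),&\fg(4,6)&=\fso_{12}\oplus(32),\\
\fg(6,6)&=\fso_{13}\oplus(64).
\end{align*}
The two ideals of $\fso_4\subseteq\fso_d$ form a pair with $\dim A=(d-4)|0$, and $P$ is the sum of the spin modules.
\item As a module for $\fso_4\oplus\fso_4$, the odd part of $\el(5;3)$ or $\el(5;5)$ is twice $(V_1\oplus V_2)(V_3\oplus V_4)$. The pair $V_1,V_3$ has $\dim A=4|2$, with $\dim B=12$ or $20$ respectively.
\item In $\el(5;3)$, $F(4)$ and $G(3)$, take the three dimensional ideal of the even part and a long root copy in the other ideal. Then $\dim A=0|4$, $0|2$, $0|2$ and $\dim B=18$, $10$, $7$.\qed
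\end{enumerate}

\begin{remark}
If $c_1=c_2$, then $\fo\cong\osp(V_1V_2\perp A)$, and $\Delta$ is a spin or half-spin module with truncated bosonic variables. So the algebras in a row of Table \ref{ta:all} have a common construction. For instance, $E_8=\fso_{16}\oplus(128)$ corresponds to one solution of $r+k(p-1)=6$. The other solutions give $G(3)$ for $p=7$, $\el(5;5)$ for $p=5$, and $\fg(8,6)$, $\fg(6,6)$, $\fg(8,3)$ for $p=3$. A different passage from exceptional Lie algebras to modular superalgebras is given in \cite{Kannan}.
\end{remark}

\section{Orthogonal triple systems}

Return to $\fg=\fs\oplus(V\otimes T)\oplus\fd$, and assume that $T\ne0$ is odd. In this section all signs are explicit and $T$ is treated as an ordinary vector space. The form $(.|.)$ is symmetric, $d_{x,y}=-d_{y,x}$, and \eqref{eq:STS} becomes
\begin{equation}\label{eq:OTS}
d_{x,y}z=(y|z)x-(x|z)y+\phi(x,y,z),
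\end{equation}
where $(\phi(x,y,z)|t)$ is an alternating form. Up to the sign of $(.|.)$, this is an orthogonal triple system, and every simple one of dimension $\ge2$ arises from a simple $\fg$ in this way \cite[Section 4]{Eld06}. If $\dim T\le3$, then $\phi=0$ and $\fg\cong\osp(\dim T|2)$.

\begin{proposition}\label{pr:odd}
If $\dim T\ge4$, then either $\fd$ contains a minimal copy of $\fsl_2$ in $\fg$, or $p=3$ and $\fg\cong\fg(2,3)$.
\end{proposition}

Three lemmas are needed. The flip of two tensor factors is denoted by $\tau$.

\begin{lemma}\label{le:nil}
Let $\fn\subseteq\mathfrak{gl}(W)$ be an irreducible nilpotent Lie algebra containing $1$. Let $C\in\fn\otimes\fn$ be symmetric and $\fn$-invariant, with $C(x\otimes x)=0$ for all $x\in W$. Then $C=0$.
\end{lemma}
\begin{proof}
For $p=0$, $\dim W=1$ and the claim is clear. Let $p>0$ and $C\ne0$. The least subspace $I$ with $C\in I\otimes I$ is an ideal, on which $C$ defines a nondegenerate invariant form. Every nonzero ideal of $\fn$ meets the center, so it contains $1$.

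Let $\mathcal Z$ be the center of $I$, and let $z\in\mathcal Z$. The operator $z\otimes1-1\otimes z$ commutes with $C$ and anticommutes with $\tau$, while $C\tau=-C$. Hence $(z\otimes1)C=(1\otimes z)C$. It follows that $zI\subseteq I$, and that multiplication by $z$ is selfadjoint for the form on $I$. So $\mathcal Z$ is a commutative associative algebra, and $I$ is a Lie algebra over $\mathcal Z$.

The algebra $\mathcal Z$ has no proper nonzero ideal stable under $\ad\fn$. A finite dimensional differentiably simple commutative algebra over $F$ has the form $F[t_1,\dots,t_d]/(t_1^p,\dots,t_d^p)$ with $d\ge0$ \cite{Block}. So $\mathcal Z$ is a local Frobenius algebra.

Since $[I,I]=\mathcal Z^\perp$, the $\mathcal Z$-module $I/[I,I]\cong\mathcal Z^*$ is cyclic. Thus $I=\mathcal Za+[I,I]$ for some $a$, and $\mathcal Za$ is abelian. As $I$ is nilpotent, it is generated by $\mathcal Za$, so $I=\mathcal Z$. Take $x\in W$ not killed by the socle of $\mathcal Z$. Then $z\mapsto zx$ is injective on $\mathcal Z$, so $C(x\otimes x)\ne0$, a contradiction.
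\end{proof}

Let $H$ be a Cartan subalgebra of $\fd$. Let $T=\bigoplus T_\lambda$ be the decomposition into generalized weight spaces, and put $m_\lambda=\dim T_\lambda=m_{-\lambda}$. At this stage the weights are functions on $H$, not known to be linear. For isotropic $x$, \eqref{eq:OTS} gives $d_{x,y}x=(x|y)x$. Since $d_{T_0,T_0}\subseteq H$ is nilpotent on $T_0$, it follows that $m_0\le1$.

The form $\kappa$ is nondegenerate on $H$; let $C\in H\otimes H$ be its Casimir tensor. For $x\in T_\lambda$ and $y\in T_{-\lambda}$,
\[
(C(x\otimes x')\,|\,y\otimes y')=(d_{x,y}x'|y').
\]
So $C(x\otimes x)=x\otimes x$ for $x\in T_\mu$, $\mu\ne0$.

Let $\bar T_\mu$ be the graded module attached to a composition series of $T_\mu$. Then $C$ fixes the symmetric tensors in $\bar T_\mu\otimes\bar T_\mu$. Hence it is the identity on the product of two different summands. By Lemma \ref{le:nil}, applied to $C-1\otimes1$, it is also the identity on the square of each summand. Thus
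\begin{equation}\label{eq:C1}
C=1\quad\text{on }\bar T_\mu\otimes\bar T_\mu\qquad(\mu\ne0).
\end{equation}

\begin{lemma}\label{le:growth}
Let $\mu\ne0$ be a weight. Then $\binom{m_\mu}3\le m_{3\mu}$. For any weight $\lambda\ne0,\pm\mu$,
\[
m_\lambda\tbinom{m_\mu}2\le\max(m_{2\mu+\lambda},m_{2\mu-\lambda}).
\]
\end{lemma}
\begin{proof}
Let $\lambda\ne0,-\mu$. Take $x_1\in T_\lambda$, $x_2,x_3\in T_\mu$, $y_1\in T_{-\lambda}$ and $y_2,y_3\in T_{-\mu}$. Put $e=d_{x_1,x_2}$ and $f=d_{y_1,y_2}$, and write $x=x_1\otimes x_2\otimes x_3$ and $y=y_1\otimes y_2\otimes y_3$. By \eqref{eq:OTS}, $ey_1=2(x_2|y_1)x_1-(x_1|y_1)x_2-d_{x_1,y_1}x_2$. Hence
\begin{equation}\label{eq:Q}
\kappa(e,f)=(ey_1|y_2)=-(Q(x_1\otimes x_2)\,|\,y_1\otimes y_2),\quad Q=1+C-2\delta_{\lambda\mu}\tau.
\end{equation}

Write $Q(x_1\otimes x_2)=\sum\xi\otimes\xi'$. Then $ey_1=-\sum(\xi|y_1)\xi'$, and $ey_i=\sum(\xi'|y_i)\xi$ for $i=2,3$. Using $[e,f]=d_{ey_1,y_2}+d_{y_1,ey_2}$ and $(fx_3|\xi)=-(d_{\xi,x_3}y_1|y_2)$, we get
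\[
([e,f]x_3|y_3)=-((C_{13}+C_{23})Q_{12}x\,|\,y),\qquad (fx_3|ey_3)=(Q_{12}\tau_{23}Q_{12}x\,|\,y).
\]
Since $([e,f]x_3|y_3)=(ex_3|fy_3)-(fx_3|ey_3)$,
\begin{equation}\label{eq:G}
(ex_3|fy_3)=(Gx|y),\qquad G=(Q_{12}\tau_{23}-C_{13}-C_{23})Q_{12}.
\end{equation}
As $ex_3\in T_{\lambda+2\mu}$, the rank of $G$ is at most $m_{\lambda+2\mu}$. It is at least the rank of the operator $\bar G$ induced on $\bar T_\lambda\otimes\bar T_\mu\otimes\bar T_\mu$.

If $\lambda=\mu$, \eqref{eq:C1} gives $Q=2(1-\tau)$ and $\bar G=-4\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\pi$. This has rank $\binom{m_\mu}3$.

Let $\lambda\ne\pm\mu$. Invariance gives $[C_{12},C_{13}+C_{23}]=0$, and $C_{23}=1$ on the graded space. So $C_{12}$ and $C_{13}$ commute there, and
\[
\bar G=(1+C_{12})(1+C_{13})(\tau_{23}-1).
\]
On $\bar T_\lambda\otimes\bar T_\mu$, write $C=\sum a_i\otimes b_i$, with $a_i,b_i$ in the images of $H$ and the $b_i$ linearly independent. Then the $a_i$ commute, and each has a single eigenvalue $\alpha_i$. So $C$ has a single eigenvalue, that of $\sum\alpha_ib_i$. This eigenvalue changes sign when $\lambda$ is replaced by $-\lambda$, so for one of the two it is not $-1$. For that choice $\bar G$ has rank $m_\lambda\binom{m_\mu}2$.
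\end{proof}

\begin{lemma}\label{le:quad}
If $\fd$ contains a copy of $\fsl_2$ with $e^2=f^2=0$ on $T$, then it contains a minimal copy.
\end{lemma}
\begin{proof}
Choose such a copy with $e$ of least rank. The space $T$ is a sum of copies of $V$ and $F$, so $\fd$ is a sum of copies of $F$, $V$ and $\fsp(V)$. Both are graded accordingly, and $d$ is homogeneous. Let $U=eT$ be the part of degree $1$. The part of degree $2$ of $\fd$ is $\fd^2=d_{U,U}$, and we must show that $\fd^2=Fe$.

The map $n\mapsto nf|_U$ identifies $\fd^2$ with a subspace $J$ of $\End(U)$ containing $1$. Since $nfn=-\frac12[n,[n,f]]$, this is a Jordan subalgebra. If $nf|_U$ is a nonzero idempotent, then $n$ and $fnf=-\frac12[f,[f,n]]$ generate another copy as in the statement. By minimality of the rank, $1$ is the only nonzero idempotent of $J$. Such a Jordan algebra is $F1\oplus\mathcal N$ with $\mathcal N$ a nil ideal \cite[Ch.~V]{JacJ}. By Jacobson's version of Engel's Theorem \cite[Ch.~II]{JacL}, some nonzero $a\in U$ is killed by $\mathcal N$.

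The form $\la b,c\ra=(b|fc)$ on $U$ is alternating and nondegenerate, and the elements of $J$ are selfadjoint for it. Put $j_{b,c}=d_{b,c}f|_U\in J$. Applying $f$ to the identity $\phi(U,U,U)=0$ and using \eqref{eq:OTS},
\begin{equation}\label{eq:bianchi}
j_{a,b}c+j_{b,c}a+j_{c,a}b=2\bigl(\la a,b\ra c+\la b,c\ra a+\la c,a\ra b\bigr).
\end{equation}
Applying $(\ad f)^2$ to $d_{c,c'}$ gives $d_{fc,fc'}=-fd_{c,c'}f$. Hence
\[
\la j_{a,b}c,c'\ra=(d_{fc,fc'}a|b)=\la j_{c,c'}a,b\ra.
\]
As $Ja\subseteq Fa$, it follows that $j_{a,b}=\la a,b\ra j_0$ for a fixed $j_0\in J$. Fix $b$ with $\la a,b\ra=1$. Then \eqref{eq:bianchi} gives $(j_0-2)c\in Fa$ for all $c\in a^\perp$.

If $j_0-2$ is invertible, then $a^\perp=Fa$, so $\dim U=2$ and $\dim\fd^2=1$. Otherwise $2$ is the only eigenvalue of $j_0$. For $\nu=nf|_U\in\mathcal N$, the identity $[[n,f],d_{a,b}]=d_{\nu a,b}+d_{a,\nu b}$ gives
\[
\nu j_0+j_0\nu=\la a,\nu b\ra j_0=\la\nu a,b\ra j_0=0.
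\]
Hence $\nu=0$, and again $\dim\fd^2=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:odd}]
If $p\ne3$, Lemma \ref{le:growth} applied to a nonzero weight of largest multiplicity shows that all multiplicities are at most $4$. If $p=3$, they are at most $3$, since $m_0\le1$.

\smallskip
\emph{Step 1. Assume that $p=3$ and $m_\mu=3$ for some $\mu$.} Then $m_0=1$. There is no weight $\lambda\ne0,\pm\mu$, since one of largest multiplicity would contradict Lemma \ref{le:growth}. So $T=T_\mu\oplus T_0\oplus T_{-\mu}$.

We claim that $C=1$ on $T_\mu\otimes T_\mu$. If $T_\mu$ is irreducible, this is \eqref{eq:C1}. Otherwise, as Lie's Theorem holds in dimension less than $p$, $H$ acts on $T_\mu$ by triangular matrices with constant diagonal. In dual coordinates, the identity $((C-1)(x\otimes x)\,|\,y\otimes y)=0$ is then a quadratic relation among $\sum x_iy_i$, $x_2y_1$, $x_3y_1$ and $x_3y_2$. These polynomials are algebraically independent, and the claim follows.

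Thus the form $(\phi(.,.,.)|.)$ is determined on $T_\mu^2\times T_{-\mu}^2$. Its only other components are on $T_0\times T_{\pm\mu}^3$. They are given by two scalars, whose product is fixed and nonzero by \eqref{eq:G}, and they can be normalized by rescaling dual bases of $T_{\pm\mu}$. So this step allows at most one algebra $\fg$.

\smallskip
\emph{Step 2. In all other cases Lemma \ref{le:quad} applies.} Now $p=0$ or all multiplicities are less than $p$. So $H$ is triangular on $T$ and the weights are linear. For $\lambda\in H^*$, define $h_\lambda\in H$ by $\kappa(h_\lambda,.)=\lambda$, and put $(\lambda,\mu)=\mu(h_\lambda)$. For an eigenvector $x\in T_\lambda$ and $y\in T_{-\lambda}$ we have $d_{x,y}=(x|y)h_\lambda$. Since $d_{x,y}x=(x|y)x$,
\[
(\lambda,\lambda)=1\quad\text{for every nonzero weight }\lambda.
\]
If $p\ne3$, then $3\lambda$ is not a weight. So $m_\lambda\le2$ in every characteristic. Moreover, if $(\alpha,\alpha)\ne0$, a line $\nu+F\alpha$ contains at most two nonzero weights. So if $\nu$, $\nu+\alpha$, $\nu+2\alpha$ are all weights, one of them is $0$.

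Suppose that $m_\lambda=2$ for some $\lambda$. Take dual bases $\{x_1,x_2\}$ and $\{y_1,y_2\}$ of $T_{\pm\lambda}$, with $x_1$ an eigenvector, and put $\mu=\lambda$.

Suppose instead that all multiplicities are $1$. Then $H$ is diagonal and the weights span $H^*$. As $\dim T\ge4$, there are nonzero weights $\lambda\ne\pm\mu$. We claim that they can be chosen so that $\lambda+\mu$ is neither isotropic nor a weight. Otherwise both $2\pm2(\lambda,\mu)$ always lie in $\{0,1\}$. This forces $p=3$ and $(\lambda,\mu)=\pm1$ for all nonzero weights. Take $\lambda\ne\pm\mu$ with $(\lambda,\mu)=1$, and a weight $\nu$ with $(\lambda,\nu)\ne(\mu,\nu)$. Then $\lambda+\mu$ is not isotropic, so it is a nonzero weight. But it is orthogonal to $\nu$, a contradiction. For $\lambda,\mu$ as claimed, take nonzero $x_1\in T_\lambda$ and $x_2\in T_\mu$, and dual vectors $y_1,y_2$.

In both cases put $\alpha=\lambda+\mu$, $e=d_{x_1,x_2}$ and $f=d_{y_1,y_2}$. These are eigenvectors for $H$, of weights $\pm\alpha$. By \eqref{eq:Q}, $\kappa(e,f)=-1-(\lambda,\mu)=-\frac12(\alpha,\alpha)\ne0$. As $[e,f]=\kappa(e,f)h_\alpha$, they generate a copy of $\fsl_2$.

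In the second case there are no three weights $\nu,\nu+\alpha,\nu+2\alpha$, so $e^2=f^2=0$. In the first case $e^2$ can be nonzero only on $T_{-\lambda}\oplus T_0\oplus T_\lambda$. But $eT_{-\lambda}\subseteq T_\lambda$, and $eT_\lambda=0$ because $\phi$ is alternating. Also $eT_0=0$, since $T_{2\lambda}=0$ unless $p=3$, in which case $eT_0\subseteq T_{-\lambda}$ is orthogonal to $T_\lambda$. So $e^2=0$, and likewise $f^2=0$.

\smallskip
Finally, for $p=3$ the algebra $\fg(2,3)$ has $\fd=\psl_3$, and $T$ is its adjoint module \cite{Eld06,CE07}. No copy of $\fsl_2$ in this $\fd$ is minimal in $\fg$. So $\fg(2,3)$ is the algebra of Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:OTS}]
By Proposition \ref{pr:odd}, apart from $\fg(2,3)$ and the case $\dim T\le3$, the copy $\fs$ belongs to a pair. Then $T$ is $V_2A\oplus B_1$ or $V_1A\oplus B_2$, so $A$ and one of the $B_i$ are odd. In the proof of Theorem \ref{th:two}, the data with $B=0$, of type (I), or with $N=4$ then give $\osp(a|2)$, $\osp(4|2a)$, $\psl(2|a)$ and $D(2,1;\alpha)$. The entries of Table \ref{ta:all} with $A$ odd give $G(3)$, $F(4)$, $\fg(4,3)$, $\el(5;3)$ and $\fg(8,3)$.
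\end{proof}

\section{Freudenthal triple systems}

To prove Theorem \ref{th:one}, let $p\ne3$ and $\fg=\fs\oplus(V\otimes T)\oplus\fd$. Every algebra in the statement has a minimal copy. If $T=0$, then $\fg=\fsl_2$. If $T$ is odd, Section 5 and Theorem \ref{th:two} apply. So assume that $T_{\bar0}\ne0$.

The space $T_{\bar0}$ is a symplectic triple system with nondegenerate form. The classification of these systems \cite{Meyberg}, \cite[Section 2]{Eld06} says that the Lie algebra of such a system is a Chevalley algebra modulo its center, with $\fs$ attached to a long root. The algebra
\[
\fg'=\fs\oplus(V\otimes T_{\bar0})\oplus d_{T_{\bar0},T_{\bar0}}
\]
is a perfect central extension of it. For $p\ne2,3$, the simply connected Chevalley algebras have no nontrivial central extensions \cite{vdK}. So $\fg'$ is a quotient of one of them by a central ideal. Let $X_\alpha$ denote its root vectors.

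\begin{lemma}
The copy of $\fsl_2$ attached to any long root of $\fg'$ is minimal in $\fg$.
\end{lemma}
\begin{proof}
Consider the $\fg_{\bar0}$-equivariant map $\Phi:S^2\fg_{\bar0}\to\End(\fg)$ given by
\[
\Phi(x^2)y=[x,[x,y]]+\frac{2\kappa(x,y)}{\kappa(e,f)}\,x,
\]
where $e,f\in\fs$. Its kernel contains $e^2$, because $\fs$ is minimal.

The long roots are connected by reflections $\alpha\mapsto\beta=\alpha+n\gamma$ with $n\in\{1,2\}$; in type $G_2$, reflections in long roots suffice. For such a step, $(\ad X_\gamma)^{2n}(X_\alpha^2)=(2n)!\,X_\beta^2$ in $S^2\fg_{\bar0}$, and $(2n)!\ne0$. Hence $\Phi(X_\beta^2)=0$ for every long root $\beta$.

Evaluating at $X_{-\beta}$ shows that $\kappa$ is nondegenerate on the copy attached to $\beta$. On its orthogonal complement, $X_\beta$ and $X_{-\beta}$ act with square zero.
\end{proof}

Unless $\fg'$ has type $A_2$ or $G_2$, some long root is orthogonal to that of $\fs$, and Theorem \ref{th:two} applies.

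In the two remaining types, the long roots span a subalgebra $\fsl(E)$ with $\dim E=3$. Scale $\kappa$ to be the trace form on it. On $\fsl(E)^\perp$, the six root vectors have square zero and the coroots have eigenvalues $0,\pm1$. So only the weights of $F$, $E$ and $E^*$ occur there, and
\[
\fg=\fsl(E)\oplus(E\otimes J)\oplus(E^*\otimes J')\oplus\fc',
\]
where $\fc'$ is the centralizer of $\fsl(E)$. The form $\kappa$ gives a nondegenerate pairing $\la.,.\ra$ of $J$ with $J'$. For $u,\tilde u\in E$ and $\psi,\tilde\psi\in E^*$, invariance gives
\begin{gather*}
[ua,\psi a']=\la a,a'\ra\bigl(\psi(.)u-\tfrac13\psi(u)\bigr)+\psi(u)\delta_{a,a'},\\
[ua,\tilde ub]=(u\wedge\tilde u)(a\times b),\qquad [\psi a',\tilde\psi b']=-(\psi\wedge\tilde\psi)(a'\times b').
\end{gather*}
Here $\delta_{a,a'}\in\fc'$, and the forms $\la a,b\times c\ra$ and $\la a'\times b',c'\ra$ are symmetric.

Let $\{u_i\}$ and $\{\psi_i\}$ be dual bases of volume one. The Jacobi identity for $u_1a$, $\psi_1a'$, $u_2b$ gives
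\[
\delta_{a,a'}b=\tfrac13\la a,a'\ra b+\la b,a'\ra a-a'\times(a\times b).
\]
By simplicity, $\fc'=\delta_{J,J'}$ acts faithfully on $J$. So the pairing and the two products determine $\fg$. The Jacobi identity for $u_1a$, $u_2a$, $u_3a$ gives $3\delta_{a,a\times a}=0$, that is,
\begin{equation}\label{eq:adj}
\tfrac13\la a,a\times a\ra b+\la b,a\times a\ra a=(a\times a)\times(a\times b).
\end{equation}

In type $A_2$, the spaces $J$ and $J'$ are odd, so both products vanish. Hence $\fg\cong\psl(3|d)$ with $d=\dim J$. This appears in Theorem \ref{th:two} if $d\ge2$.

In type $G_2$, we have $J_{\bar0}=Fa_0$ and $J'_{\bar0}=Fa_0'$. These vectors can be normalized so that $\la a_0,a_0'\ra=3$ and $a_0\times a_0=2a_0'$. Taking $a=a_0$ in \eqref{eq:adj} gives $a_0'\times a_0'=2a_0$, and $a_0'\times(a_0\times b)=b$ for odd $b$. So $\beta(a,b)=\la a,a_0\times b\ra$ is a nondegenerate supersymmetric form on $J_{\bar1}$. We have $a\times b=\frac13\beta(a,b)a_0'$ on $J_{\bar1}$, and $\beta$ determines both products.

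Now take $b=a_0$ in \eqref{eq:adj}, and let $a$ be an even element of the Grassmann envelope of $J_{\bar1}$. This gives $\beta(a,a)a=\frac13\beta(a,a)a$, so $\beta(a,a)a=0$. Linearizing and applying Lemma \ref{le:cyc}, $\dim J_{\bar1}$ is $0$ or $0|2$. There is at most one algebra for each value, and $G_2$ and $G(3)$ realize them. This completes the proof of Theorem \ref{th:one}.\qed

\end{document}
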